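\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\Sinv}{\mathcal S^{\mathrm{inv}}}
\newcommand{\St}{\mathfrak S^t_0}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dev}{\mathrm{dev}}

\title[Spherical CR circle bundles and the Picard variety]
{Spherical CR circle bundles and the universal Picard variety: a short proof}
\author{Claude}
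\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Tsai identified the deformation space of a spherical CR circle
bundle over a surface of genus $g>1$ with the unramified universal Picard
variety. We give a short proof. A single map parametrizes both spaces. It
records a point of Teichm\"uller space and the cohomology class of the
difference between the contact form and the Levi-Civita form. We also correct
a mismatch between the two groups in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of a theorem of Cheng and Tsai \cite[Theorem A]{CT},
which describes the deformations of a spherical CR circle bundle by
holomorphic line bundles. Let $N$ be a closed oriented surface of genus $g>1$
and $L$ a smooth complex line bundle over $N$ of degree $-m<0$. Let $\cP$ be
the space of pairs formed by an oriented complex structure on $N$ and a
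holomorphic structure on $L$ over it. Let $B$ be the group of automorphisms of
$L$ that cover a diffeomorphism isotopic to the identity. A subscript $0$ on a
group denotes its identity component. The quotient $\cP/B$ is the unramified
universal Picard variety, and $\cP/B_0$ is its marked version.

A point of $\cP$ determines, up to scale, a hermitian metric on $L$ whose
curvature is a constant multiple of the hyperbolic area form. Its unit circle
bundle is a spherical CR manifold. Fix one of these, $(S,H,\hat J)$, with
contact bundle $H$. Let $\cS$ be the space of oriented spherical CR structures
on $H$, and $\Sinv$ the subspace of $U(1)$-invariant ones. Let $\Cont$ be the
contact group of $H$, and $K$ the group of $U(1)$-equivariant contact
diffeomorphisms that cover an element of $\Diff_0(N)$. The deformation space of
\cite{CT} is
\[
\St=\Sinv/K_0 .
\]
Identifying each of the circle bundles above equivariantly with $(S,H)$ gives
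a map $\tau:\cP\to\Sinv$, defined precisely in \eqref{tau}.

Spaces of tensors and maps carry the $C^\infty$ topology. We call a map between
subsets of such spaces, or of manifolds, \emph{smooth} if it is continuous and
takes smooth families with finitely many parameters to smooth families. Let a
group act on such a subset $Y$. A \emph{parametrization} of the quotient is a
smooth map $\Phi$ from $Y$ onto a finite-dimensional manifold $M$ whose fibres
are the orbits and which has a smooth section near every point of $M$. It
identifies the quotient homeomorphically with $M$, and a function on $M$ is
smooth exactly when its composite with $\Phi$ is. So the resulting smooth
structure on the quotient does not depend on $\Phi$. We call it the
\emph{natural} one.

\begin{thmA}
\textup{(1)} The space $\Sinv$ is connected, and two of its points are
equivalent under $K_0$ if and only if they are equivalent under $\Cont_0$. The
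quotient $\St$ has a natural smooth structure, of dimension $8g-6$.

\textup{(2)} The quotients $\cP/B_0$, $\cP/B$ and $\Sinv/K$ also have natural
smooth structures, and $\tau$ induces diffeomorphisms
\[
\cP/B_0\longrightarrow\St\cong\R^{8g-6},\qquad
\cP/B\longrightarrow\Sinv/K\cong\R^{6g-6}\times T^{2g}.
\]
\end{thmA}

The definitions in \cite{CT} pair $B$ with $K_0$. These groups do not match,
because $B$ contains gauge transformations that are not homotopic to the
identity. Indeed, by (2) the spaces $\cP/B$ and $\St$ are not homeomorphic. The
statement in \cite{CT} must be read either with $B_0$ for $B$ or with $K$ for
$K_0$, and Theorem A proves both readings. The slice charts used there give the
natural smooth structure, since for them the projection is smooth and has
smooth local sections.

Nothing is lost by considering only invariant structures (compare
\cite[Proposition 5.4 and Corollary B]{CT}). Let $\cS^0$ be the connected
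component of $\hat J$ in $\cS$.

\begin{thmB}
The component $\cS^0$ is open in $\cS$ and equals $\Cont_0\cdot\Sinv$. The
quotient $\cS^0/\Cont_0$ has a natural smooth structure, and the inclusion
$\Sinv\subset\cS^0$ induces a diffeomorphism $\St\to\cS^0/\Cont_0$.
\end{thmB}

Let $\mathcal M^0$ be the component over $\hat J$ of the space of oriented
pseudohermitian structures on $H$ with torsion $0$ and Webster curvature $-1$.

\begin{corC}
Forgetting the contact form is a homeomorphism $\mathcal M^0\to\cS^0$. Hence
$\mathcal M^0/\Cont_0$ is homeomorphic to $\St$.
\end{corC}

In Section 2 we realize $\Sinv$ as a subset of $\cP$, and $\tau$ as a
retraction along orbits. In Section 3 we write down the parametrization, and in
Section 4 we deduce Theorem A. Apart from classical Teichm\"uller theory, the
analysis consists of Poisson's equation on $N$ and the flow of a vector field.
This replaces the slice theorems, properness estimates, Folland--Stein spaces,
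complex Plateau problem and Nash--Moser theorem used in \cite{CT}. Section 5
proves Theorem B and Corollary C. It uses Toledo's rigidity theorem for surface
groups and is not needed for Theorem A. We use no result of \cite{CT}, and we do
not discuss the complex structure of the Picard variety, which is their
Theorem C.

The closest earlier work besides \cite{CT} is that of Kamishima and Tan
\cite{KT}, who described the deformation space of invariant structures up to
homeomorphism by means of developing pairs; see also \cite{KLR} for Seifert
manifolds. The normalization of the hermitian metric and the model
$S^3\setminus\{w=0\}$ used below appear in \cite{CT}. Donaldson \cite{Do}
studied constant curvature metrics with a fixed area form modulo Hamiltonian
diffeomorphisms. In that setting Diez and Ratiu \cite{DR} used the canonical
bundle with its Levi-Civita connection as a momentum map. Our cohomology class
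adapts that idea to an arbitrary $L$.

\section{Invariant spherical structures as connections}

Let $\cC$ be the space of oriented complex structures on $N$, and $\omega_c$ the
area form of the hyperbolic metric of $c\in\cC$. We use the following classical
facts.

\begin{itemize}
\item[(F1)] The hyperbolic metric depends smoothly on $c$, and $c\mapsto[c]$
is a parametrization of $\cC/\Diff_0(N)$ by Teichm\"uller space
$\cT\cong\R^{6g-6}$ \cite{EE,Tr}. A diffeomorphism of $N$ homotopic to the
identity is isotopic to it \cite{FM}.

\item[(F2)] A strictly pseudoconvex CR $3$-manifold is spherical if and only if
its Cartan tensor $Q$ vanishes \cite{Ca}. For a contact form with torsion $0$
and Webster curvature $k$, one has $Q_{11}=\frac16k_{,11}$ \cite{We,CL}.

\item[(F3)] A CR diffeomorphism between connected open subsets of $S^3$ is the
restriction of an element of $PU(2,1)$. So a spherical structure has a
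developing map, unique up to $PU(2,1)$, and a holonomy representation
\cite{BS}.
\end{itemize}
Identity components of our groups consist of the ends of smooth isotopies. For
$\Cont$, Gray's theorem \cite{Gr} gives this and shows that $\Cont_0$ is open.

Fix a hermitian metric $|\cdot|$ on $L$, with unit circle bundle $S$. Let $\xi$
generate the circle action, with period $2\pi$, and put $\kappa=(2g-2)/m$. We
identify forms on $N$ with their pullbacks. By a \emph{connection} we mean an
invariant $1$-form $\alpha$ on $S$ with $\alpha(\xi)=\kappa$. Then $d\alpha$ is
a $2$-form on $N$, and
\[
\int_Nd\alpha=2\pi m\kappa=4\pi(g-1)=\int_N\omega_c .
\]
The Chern connection identifies $\cP$ with the space of all pairs $(c,\alpha)$.
In particular $\cP$ is connected. The CR structure that $(c,\alpha)$ induces on
$S$ is the lift of $c$ to $\ker\alpha$. Put
\[
\cX=\{(c,\alpha)\in\cP:\ d\alpha=\omega_c\}.
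\]

Write $d^cu=-du\circ c$. The form $\alpha$ is the restriction to $S$ of
$\kappa\,d^c\log|\cdot|$, computed on $L$. So for a real function $u$ on $N$,
multiplication by $e^{-u}$ pulls $(c,\alpha)$ back to
$(c,\alpha+\kappa\,d^cu)$. Poisson's equation
$\kappa\,dd^cu=\omega_c-d\alpha$ has a solution, unique up to a constant. Hence
each orbit of the group $\{e^u\}$ meets $\cX$ exactly once, and we obtain a
smooth retraction
\begin{equation}\label{r}
r:\cP\to\cX,\qquad r(c,\alpha)=(c,\alpha+\kappa\,d^cu).
\end{equation}
We take for $|\cdot|$ the metric chosen in Section 1. The reference point is
then a pair $(\hat c,\theta)\in\cX$, and $H=\ker\theta$.

Let $G\subset B$ be the subgroup preserving $|\cdot|$. It consists of the
equivariant diffeomorphisms of $S$ that cover $\Diff_0(N)$, and it preserves
$\cX$. We have
\[
B=\{e^u\}\rtimes G,\qquad B_0=\{e^u\}\rtimes G_0,\qquad
K=\{f\in G: f^*\theta=\theta\}.
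\]
Isotopies of $N$ lift horizontally to $S$. So $G_0$ maps onto $\Diff_0(N)$, and
every element of $G$ is the product of an element of $G_0$ and a gauge
transformation $N\to U(1)$.

The next lemma is Moser's argument \cite{Mo}.

\begin{lem}\label{moser}
Suppose that $\alpha_s=(1-s)\alpha_0+s\alpha_1$, $0\le s\le1$, are contact
forms on $S$ with a common Reeb field. Then there is an isotopy $f_s$ from the
identity, preserving this field, with $f_s^*\alpha_s=\alpha_0$. It depends
smoothly on $\alpha_0,\alpha_1$ and is constant if $\alpha_0=\alpha_1$.
\end{lem}

\begin{proof}
The form $\alpha_0-\alpha_1$ vanishes on the Reeb field. So there is a unique
vector field $Y_s$ in $\ker\alpha_s$ with
$\iota_{Y_s}d\alpha_s=\alpha_0-\alpha_1$. Its flow satisfies
$\frac d{ds}f_s^*\alpha_s=f_s^*(\alpha_1-\alpha_0+\iota_{Y_s}d\alpha_s)=0$,
and therefore also preserves the Reeb field.
\end{proof}

The connections with $d\alpha>0$ form a convex set of contact forms with Reeb
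field $\xi/\kappa$. For each of them the lemma gives $f_\alpha\in G_0$, smooth
in $\alpha$, with $f_\alpha^*\alpha=\theta$ and $f_\theta=\mathrm{id}$. The map
$f\mapsto f\circ f_{f^*\theta}$ retracts $G_0$ onto $K\cap G_0$. So this group
is connected, that is,
\begin{equation}\label{K0}
K\cap G_0=K_0 .
\end{equation}

The oriented invariant CR structures on $H$ are the lifts $J_c$ of the
structures $c\in\cC$.

\begin{prop}\label{sph}
The structure $J_c$ is spherical if and only if $(c,\theta)\in\cX$.
\end{prop}

\begin{proof}
Give $(N,c)$ the conformal metric with area form $d\theta$, and let $k$ be its
Gauss curvature. The Reeb field of $\theta$ preserves $J_c$, so the torsion
vanishes. The Tanaka--Webster connection is the lift of the Levi-Civita
connection, and the Webster curvature is $k$ \cite{We}. By (F2), $J_c$ is
spherical exactly when $k_{,11}=0$, that is, when the $(1,0)$-gradient of $k$ is
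holomorphic. As $g>1$, this means that $k$ is constant. By Gauss--Bonnet the
constant can only be $-1$.
\end{proof}

From now on we identify $J_c$ with $(c,\theta)$, so that
$\Sinv\subset\cX\subset\cP$. The map of Section 1 is
\begin{equation}\label{tau}
\tau:\cP\to\Sinv,\qquad \tau(x)=f_\alpha^*(c,\alpha),\quad
\text{where }(c,\alpha)=r(x).
\end{equation}
It is a smooth retraction and moves each point within its $B_0$-orbit. Using
another element of $G_0$, or of $G$, that pulls $\alpha$ back to $\theta$
changes $\tau(x)$ by an element of $K_0$, or of $K$.

It remains to compare $K_0$ with $\Cont_0$. Let $\Gamma=\pi_1(S)$ and
$\Pi=\pi_1(N)$. The class $h$ of the fibre is central of infinite order, and
$\Gamma/\langle h\rangle=\Pi$. Let $D$ be the disc $\{w=0\}$ in the unit ball of
$\mathbb C^2$, and $C=\partial D\subset S^3$. The stabilizer of $C$ in $PU(2,1)$
is $U(1,1)$, and its centre consists of the rotations
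\[
R_t(z,w)=(z,e^{i\kappa t/2}w).
\]

\begin{prop}\label{dev}
Each $J_c\in\Sinv$ has a developing map with image $S^3\setminus C$ that
carries the flow of $\xi$ to $R_t$. Its holonomy lies in $U(1,1)$, sends $h$ to
$R_{2\pi}$, and induces on $D$ the action of $\Pi$ that uniformizes $(N,c)$.
\end{prop}

\begin{proof}
The universal cover of $S$ is a principal $\R$-bundle over the universal cover
$D$ of $(N,c)$. Write it as $D\times\R$, with $\xi=\partial_s$ and
$\theta=\kappa\,ds+\beta$, where $d\beta$ is the hyperbolic area form. After
adding a function of $z$ to $s$, we may assume that
$\beta=2\,\mathrm{Im}(\bar z\,dz)/(1-|z|^2)$. The map
\[
\dev(z,s)=\bigl(z,\sqrt{1-|z|^2}\,e^{i\kappa s/2}\bigr)
\]
pulls the standard contact form $\mathrm{Im}(\bar z\,dz+\bar w\,dw)$ back to
$\frac12(1-|z|^2)\theta$. It preserves the coordinate $z$, so it is CR. The
holonomy preserves the image of $\dev$, hence $C$. The remaining assertions
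follow from the formula.
\end{proof}

\begin{prop}\label{equiv}
If $\phi\in\Cont_0$ carries one point of $\Sinv$ to another, then $\phi\in K_0$.
\end{prop}

\begin{proof}
By (F3), a lift of $\phi$ corresponds under the two developing maps to an
element of $PU(2,1)$. This element preserves their common image
$S^3\setminus C$, so it commutes with $R_t$. Hence $\phi$ is equivariant, and
$\phi^*\theta=\theta$.

As $\phi$ is homotopic to the identity, it induces inner automorphisms of
$\Gamma$ and $\Pi$. So the diffeomorphism of $N$ that it covers is homotopic,
and by (F1) isotopic, to the identity. Thus $\phi=f\gamma$, where $f\in G_0$ and
the gauge transformation $\gamma:N\to U(1)$ equals $1$ at the base point. It
acts on $\Gamma$ by $a\mapsto ah^{n(a)}$, where $n(a)$ is the winding number of
$\gamma$ along $a$. This automorphism is conjugation by some $b\in\Gamma$, and it
induces the identity on $\Pi$. Since $\Pi$ has trivial centre, $b$ is a power of
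$h$, and so $n=0$. Therefore $\gamma=e^{iv}$ for a real function $v$, and
$\phi\in K\cap G_0=K_0$.
\end{proof}

\section{Parametrizing the connections by a cohomology class}

Let $UN$ be the circle bundle of oriented tangent directions of $N$. The
hyperbolic metric of $c$ identifies it with the unit tangent bundle. Let $\nu_c$
be the Levi-Civita connection form on $UN$, with period $2\pi$ along the fibre.
Since the Gauss curvature is $-1$, the structure equation reads
$d\nu_c=\omega_c$. So for $(c,\alpha)\in\cX$ \emph{the form $\alpha-\nu_c$ is
closed} on the fibre product $W=S\times_NUN$. Put
\[
p(c,\alpha)=[\alpha-\nu_c]\in H^1(W,\R).
\]
This class has periods $2\pi\kappa$ and $-2\pi$ on the two circles of the fibre
$T^2$ of $W$. Let $E$ be the set of all classes with these periods. The exact
sequence
\[
0\to H^1(N,\R)\to H^1(W,\R)\to H^1(T^2,\R)
\]
shows that $E$ is an affine space over $H^1(N,\R)\cong\R^{2g}$. Let
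$\Lambda=2\pi\kappa\,H^1(N,\Z)$.

\begin{prop}\label{param}
The map
\[
\Phi:\cX\to\cT\times E,\qquad \Phi(c,\alpha)=([c],\,p(c,\alpha)),
\]
is a parametrization of $\cX/G_0$. Its composite with the projection to
$\cT\times E/\Lambda$ is a parametrization of $\cX/G$.
\end{prop}

\begin{proof}
The map is smooth by (F1).

\emph{Invariance.} An element $f\in G_0$ covering $\bar f$ acts on $W$ by
$F=(f,d\bar f)$, and $p(f^*x)=F^*p(x)$. Since $F$ is isotopic to the identity,
$p(f^*x)=p(x)$. Thus $\Phi$ is $G_0$-invariant.

\emph{Fibres.} A gauge transformation, written locally as $e^{iv}$, adds
$\kappa\,dv$ to $\alpha$. The forms $\kappa\,dv$ that occur are exactly the
closed forms on $N$ with class in $\Lambda$, and the exact ones come from
elements of $G_0$. In particular $\Phi$ is $G$-invariant modulo $\Lambda$. Now
let $(c,\alpha),(c',\alpha')\in\cX$ with $[c]=[c']$. Applying an element of
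$G_0$, we may assume that $c=c'$. Then $\alpha'-\alpha$ is a closed form on $N$
with class $p(c,\alpha')-p(c,\alpha)$. So the two pairs are $G_0$-equivalent if
this class is zero, and $G$-equivalent if it lies in $\Lambda$.

\emph{Sections.} Let $t\mapsto c_t$ be a smooth section of $\cC\to\cT$ over an
open set $O$, and write $r(c_t,\theta)=(c_t,\alpha_t)$. Fix a linear choice
$e\mapsto\eta_e$ of closed forms representing the classes $e\in H^1(N,\R)$. Then
$(c_t,\alpha_t+\eta_e)\in\cX$ and
\[
\Phi(c_t,\alpha_t+\eta_e)=(t,\,p(c_t,\alpha_t)+e).
\]
Solving for $e$ gives a smooth section over $O\times E$.
\end{proof}

\section{The smooth structure on $\St$: Proof of Theorem A}

Each orbit of the normal subgroup $\{e^u\}$ meets $\cX$ exactly once. So two
points of $\cP$ are $B_0$-equivalent if and only if their images under $r$ are
$G_0$-equivalent. Local sections of $\Phi$ are local sections of $\Phi\circ r$.
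Hence $\Phi\circ r$ is a parametrization of $\cP/B_0$.

An element of $G_0$ that carries one point of $\Sinv$ to another preserves
$\theta$, so it lies in $K_0$ by \eqref{K0}. If $\sigma$ is a local section of
$\Phi$, then $\tau\circ\sigma$ is a local section with values in $\Sinv$. Hence
the restriction of $\Phi$ to $\Sinv$ is a parametrization of $\St=\Sinv/K_0$.

Finally $\Phi\circ\tau=\Phi\circ r$, by \eqref{tau}. So in these two
parametrizations the map induced by $\tau$ is the identity of
$\cT\times E\cong\R^{8g-6}$. The same argument, with $B,G,K$ in place of
$B_0,G_0,K_0$, identifies $\cP/B\to\Sinv/K$ with the identity of
$\cT\times E/\Lambda\cong\R^{6g-6}\times T^{2g}$.

The space $\Sinv=\tau(\cP)$ is connected, and the assertion about $\Cont_0$ is
Proposition \ref{equiv}. \qed

\section{Deformations not assumed invariant: Proof of Theorem B and
Corollary C}

We recover the circle action from the holonomy. For this we need one more
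classical theorem.

\begin{itemize}
\item[(F4)] For $n=1,2$, the homomorphisms $\Pi\to PU(n,1)$ that preserve a
complex line in the ball and act on it discretely and faithfully form an open
and closed subset of $\Hom(\Pi,PU(n,1))$. They are those for which the Toledo
invariant, a locally constant function, has maximal absolute value
\cite{Go,To}.
\end{itemize}

Put $R=R_{2\pi}$, so that $R^m=1$. Let $\cF$ be the set of homomorphisms
$\Gamma\to PU(2,1)$ conjugate to one that preserves $D$, sends $h$ to $R$, and
induces a discrete faithful action of $\Pi$ on $D$.

\begin{lem}\label{F}
The set $\cF$ is open and closed in $\Hom(\Gamma,PU(2,1))$.
\end{lem}

\begin{proof}
Nearby solutions of $x^{2m}=1$ in a Lie group are conjugate \cite{Wl}. So the
set $\mathcal R$ of those $\rho$ with $\rho(h)$ conjugate to $R$ is closed.
Locally on $\mathcal R$ we can conjugate continuously so that $\rho(h)=R$. Then
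$\Pi$ acts on the fixed set of $R$, which is $D$ or the whole ball. By (F4),
$\cF$ is open and closed in $\mathcal R$. It therefore suffices to show that
$\rho(h)^{2m}=1$ for all $\rho$ near a given point of $\cF$.

There are $a,b\in\Gamma$ such that, for all these $\rho$, the elements
$\rho(a),\rho(b)$ are loxodromic with four distinct fixed points on $S^3$. The
element $\rho(h)$ commutes with both, so it fixes the four points. A lift of
$\rho(h)$ to $U(2,1)$ thus has four null eigenlines. Distinct null lines are not
orthogonal, so the eigenvalues satisfy $\lambda_i\bar\lambda_j=1$ for $i\ne j$.
Hence they are all equal, and $\rho(h)$ fixes a complex line pointwise. If
$\rho(h)\ne1$, this line is its whole fixed set in the ball and is preserved by
$\rho(\Gamma)$. So, up to conjugacy, $\rho$ has values in $U(1,1)$ and $\rho(h)$
is a scalar $\zeta$. Since $h^m$ is a product of commutators in $\Gamma$, taking
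determinants gives $\zeta^{2m}=1$.
\end{proof}

The developing map of $J\in\cS$ is obtained by integrating Cartan's connection,
whose coefficients are smooth functions of a finite jet of $J$ \cite{Ca}. So
locally on $\cS$ we can choose it, and its holonomy $\rho_J$, to depend smoothly
on $J$. By Lemma \ref{F} the condition $\rho_J\in\cF$ is open and closed.

Suppose it holds. The invariant complex line is the one through the fixed points
of $\rho_J(a)$, for any $a\notin\langle h\rangle$. It is therefore unique and
varies smoothly, and we normalize $\dev_J$ so that it is $D$. Then
$\rho_J(h)=R$. As $R_t$ is central in $U(1,1)$, its generator pulls back to a CR
vector field $X_J$ on $S$, which does not depend on the normalization and is
smooth in $J$.

Let $\cV$ be the set of $J\in\cS$ such that $\rho_J\in\cF$ and the time $2\pi$
flow of $X_J$ on the universal cover of $S$ is the deck transformation $h$. By
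Proposition \ref{dev}, every $J\in\Sinv$ lies in $\cV$ and has $X_J=\xi$.

\begin{lem}\label{V}
The set $\cV$ is open and closed in $\cS$. Near each $J_0\in\cV$ there is a
smooth map $J\mapsto\psi_J\in\Cont_0$ with $\psi_J^*X_J=X_{J_0}$.
\end{lem}

\begin{proof}
Let $\rho_J\in\cF$, and let $\ell_J$ be the time $2\pi$ flow followed by
$h^{-1}$. Then $\dev_J\circ\ell_J=\dev_J$. Since $\dev_J$ is a local
diffeomorphism, $\ell_J$ is the identity as soon as it fixes one chosen point
$x$. The condition $\ell_J(x)=x$ is closed in $J$. It is also open, because
nearby developing maps are injective on a common neighbourhood of $x$. This
proves the first assertion.

For $J\in\cV$ the field $X_J$ generates a circle action on $S$. It has no zeros,
since $h$ has no fixed points. So $\dev_J$ misses $C$, and $X_J$ is transverse to
$H$. Let $\theta_J$ be the contact form for $H$ with $\theta_J(X_J)=\kappa$. Its
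Reeb field is $X_J/\kappa$.

We now use the standard averaging argument (compare \cite{GK}). Let $a_t$ and
$b_t$ be the circle actions of $J_0$ and of a nearby $J$. Embed $S$,
equivariantly for $a_t$, in an orthogonal representation of the circle
\cite[Chapter VI]{Br}, and let $\mathrm{pr}$ be the nearest point projection
onto $S$. Then
\[
\phi(x)=\mathrm{pr}\Bigl(\frac1{2\pi}\int_0^{2\pi}a_{-t}b_t(x)\,dt\Bigr)
\]
defines a diffeomorphism near the identity with $\phi\circ b_t=a_t\circ\phi$.
The form $\phi_*\theta_J$ is near $\theta_{J_0}$ and has the same Reeb field.
Lemma \ref{moser} gives $f$ near the identity with
$f^*\phi_*\theta_J=\theta_{J_0}$. So $\psi_J=\phi^{-1}\circ f$ pulls $\theta_J$
back to $\theta_{J_0}$, and hence $X_J$ to $X_{J_0}$. It is a contact
diffeomorphism near the identity, so it lies in $\Cont_0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mathcal O$ be the set of $J\in\cV$ such that $\psi^*X_J=\xi$ for some
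$\psi\in\Cont_0$. It contains $\hat J$, and by Lemma \ref{V} it is open and
closed in $\cS$. For such $J$ and $\psi$ we have $\psi^*J\in\Sinv$. Since
$\Cont_0\cdot\Sinv$ is connected,
\[
\cS^0\subset\mathcal O\subset\Cont_0\cdot\Sinv\subset\cS^0 ,
\]
and the three sets coincide.

Extend $\Phi$ from $\Sinv$ to $\cS^0$ by $\Phi(J)=\Phi(\psi^*J)$. By Theorem A
this is well defined, and its fibres are the $\Cont_0$-orbits. It is smooth,
because by Lemma \ref{V} we can choose $\psi$ locally to depend smoothly on $J$.
It has the same local sections as before. So it is a parametrization of
$\cS^0/\Cont_0$ by $\cT\times E$, in which the map from $\St$ is the identity.
\end{proof}

\begin{proof}[Proof of Corollary C]
By (F2), forgetting the contact form maps $\mathcal M^0$ into $\cS^0$. For
$J\in\cS^0$ and $\psi$ as above, $\psi^*(J,\theta_J)=(J_c,\theta)$ with
$(c,\theta)\in\cX$. This pair has torsion $0$ and curvature $-1$. So
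$J\mapsto(J,\theta_J)$ is a continuous map $\cS^0\to\mathcal M^0$. The two maps
are inverse to each other, because a closed CR manifold has at most one
oriented contact form of Webster curvature $-1$ \cite{JL}.
\end{proof}

\end{document}
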